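\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}

\title[The largest strongly cospectral sets]{The largest strongly cospectral sets in graphs and in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximum number of pairwise strongly cospectral vertices in a graph on at most $n$ vertices is $(1/2+o(1))n$, and that for vertex-transitive graphs it is $n\,2^{-\Theta(\sqrt{\log n})}$. The second rate is attained by Cayley graphs with pretty good state transfer between any two vertices of the set. We also construct graphs with pretty good state transfer among a positive proportion of the vertices, and prove an upper bound of $3n^{4/5}$ for strongly cospectral sets in normal Cayley graphs of solvable groups.
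\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to compare two vertices of a graph is to compare their projections onto the eigenspaces of its adjacency matrix $A$. Write $E_\theta$ for the orthogonal projection onto the $\theta$-eigenspace, and $e_u$ for the characteristic vector of a vertex $u$. The vertices $u$ and $v$ are \textsl{strongly cospectral} if $E_\theta e_u=\pm E_\theta e_v$ for every eigenvalue $\theta$. This is an equivalence relation, whose theory was developed by Godsil and Smith \cite{GS}.

The relation owes its importance to quantum walks. Put $U(t):=e^{\ii tA}$. There is \textsl{perfect state transfer} between $u$ and $v$ if $|U(t)_{u,v}|=1$ for some $t$, and \textsl{pretty good state transfer} if $\sup_t|U(t)_{u,v}|=1$. Either property forces $u$ and $v$ to be strongly cospectral \cite{Godsil}. Kay \cite{Kay} observed that a vertex has perfect state transfer to at most one other vertex. Pretty good state transfer is more flexible: Pal and Bhattacharjya \cite{PB} found it among the four corners of $P_2\square P_3$. The size of a strong cospectrality class thus limits the number of sites to which one walk can deliver a state.

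How large can such a class be? The question is Problem 9 in Coutinho's thesis \cite{CoutinhoThesis}. Godsil and Smith \cite{GS} proved that a class cannot contain all $n$ vertices when $n>2$, and Coutinho, Juliano and Spier \cite{CJS} proved that in a tree it contains at most two. \'Arnad\'ottir and Godsil \cite{AG} obtained the bound $n/3$ for normal Cayley graphs with $n\geq5$, and a bound below $\sqrt n$ for Cayley graphs of $\Z_2^d$ with $d\geq3$. They asked for a bound in Cayley graphs that are not normal.

In the other direction, Sin \cite{Sin} constructed Cayley graphs with arbitrarily large classes. He asked whether the number of vertices of a Cayley graph with pairwise pretty good state transfer is bounded. Chan and Sin \cite{CS} used Cartesian products of paths to show that it is unbounded for general graphs. The sets produced in these two papers have size $n^{o(1)}$, which is far from the upper bounds.

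In this paper we determine the growth of the largest class, both with and without vertex transitivity. We prove that the maximum number of pairwise strongly cospectral vertices in a graph on at most $n$ vertices is
\[\left(\tfrac12+o(1)\right)n\]
(Corollary \ref{cor:half}). In fact there are arbitrarily large graphs with only two classes (Theorem \ref{thm:two}). For vertex-transitive graphs, and also for Cayley graphs, we prove that the maximum is
\[n\cdot 2^{-\Theta(\sqrt{\log n})}\]
(Corollary \ref{cor:vt}). The upper bound (Theorem \ref{thm:vtbound}) answers the question of \'Arnad\'ottir and Godsil. The matching examples (Theorem \ref{thm:cayley}) have pretty good state transfer between any two vertices of the set, so they answer Sin's question as well. Without transitivity, we obtain pretty good state transfer among $n/32$ vertices (Theorem \ref{thm:pgst}). Lastly, Theorem \ref{thm:solvable} gives the bound $3n^{4/5}$ for normal Cayley graphs of solvable groups. Our Cayley graphs are graphs of $2$-groups, so it is essential that they are not normal.

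All of the upper bounds come from counting integer eigenvalues. In the vertex-transitive case we produce such eigenvalues with a theorem on extending homomorphisms from a subgroup (Theorem \ref{thm:extend}). This is the only place where we use the classification of finite simple groups. The constructions work by recording a character of $\Z_2^k$ in a few quadratic irrationals.

\section{Preliminaries}

Graphs are finite, simple and unweighted, groups are finite, and logarithms have base two. A \textsl{strongly cospectral set} is a set of pairwise strongly cospectral vertices. A \textsl{transfer set} is a set of vertices with pretty good state transfer between any two of them. Every transfer set is a strongly cospectral set, by a result of Morris \cite[Lemma 13.1]{Godsil}.

The projections $E_\theta$ sum to $I$, and
\begin{equation}\label{eq:idem}
E_\theta=\prod_{\theta'\neq\theta}\frac{A-\theta'I}{\theta-\theta'},
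\end{equation}
where $\theta'$ runs over the other distinct eigenvalues. Vertices $u$ and $v$ are strongly cospectral exactly when $Qe_u=e_v$ for some matrix $Q=\sum_\theta\pm E_\theta$. Since $Q$ is a polynomial in $A$, a strongly cospectral set lies in one component.

In the Cayley graph $X(G,\C)$, the vertices $g,g'\in G$ are adjacent when $g'g^{-1}\in\C$. Here $\C=\C^{-1}$ and $1\notin\C$. The adjacency matrix acts on the group algebra $\Cx G$ as left multiplication by the sum of $\C$. As in \cite{AG}, the graph is \textsl{normal} if $\C$ is closed under conjugation.

For a character $\lambda$ and a subset $C$ of a group, we write $\lambda(C):=\sum_{c\in C}\lambda(c)$. For $C\subseteq\Z_2^k\setminus0$, we write $A(C)$ for the adjacency matrix of $X(\Z_2^k,C)$. Each character $\lambda$ of $\Z_2^k$ is an eigenvector of $A(C)$ with entries $\pm1$ and eigenvalue $\lambda(C)$.

\section{Integer eigenvalues}

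A graph has little room for distinct integer eigenvalues. The trace argument below is standard, and Coutinho \cite{CoutinhoSize} has used it in the study of state transfer.

\begin{lem}\label{lem:integers}
Let $1\leq m\leq n$. Suppose that the spectrum of a graph on $n$ vertices contains a multiset of $N$ integers in which no value occurs more than $m$ times. Then $N\leq6(mn)^{2/3}$.
\end{lem}
\begin{proof}
We may assume that $N>4m$. At most $N/4+m<N/2$ of the integers have absolute value at most $N/(8m)$. Therefore
\[\frac N2\left(\frac N{8m}\right)^2\leq\tr(A^2)\leq n^2,\]
and so $N^3\leq128(mn)^2$.
\end{proof}

Godsil and Smith \cite{GS} bound a strongly cospectral set by the number of distinct eigenvalues. They also note that conjugate eigenvalues carry the same sign. We combine these two observations with the lemma.

\begin{thm}\label{thm:halfbound}
A strongly cospectral set in a graph on $n$ vertices has size at most $n/2+3n^{2/3}$.
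\end{thm}
\begin{proof}
Let $S$ be such a set, fix $u\in S$, and let $v\in S$. By \eqref{eq:idem}, an automorphism $\tau$ of the field generated by the eigenvalues maps $E_\theta$ to $E_{\tau(\theta)}$. Hence $E_\theta e_v=\eps E_\theta e_u$ implies $E_{\tau(\theta)}e_v=\eps E_{\tau(\theta)}e_u$, for $\eps=\pm1$. For a Galois orbit $O$ of eigenvalues, put $F_O:=\sum_{\theta\in O}E_\theta$. Then
\[e_v=\sum_O\pm F_Oe_u.\]
The vectors $e_v$ are linearly independent, so $|S|$ is at most the number of orbits. An orbit of size one consists of an integer. If there are $N$ of these, then there are at most $(n+N)/2$ orbits, and $N\leq6n^{2/3}$ by Lemma \ref{lem:integers}.
\end{proof}

\section{Character sums from spreads}

We will need subsets of $\Z_2^k$ whose character sums imitate those of a multiset. We obtain them from translates of the lines of a spread. Unions of such lines are familiar from Dillon's difference sets \cite{Dillon}. The idea of reading several values of a character from a single character sum appears in Sin's cubelike construction \cite{Sin}.

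\begin{lem}\label{lem:spread}
Let $y_1,\dots,y_d\in\Z_2^k$ be linearly independent, with $d\geq1$, and put $y_0:=0$. Let $q$ be a power of two with $2dq^2\leq2^k$, and let $w_0,\dots,w_d$ be positive integers with sum at most $q$. For a character $\lambda$ of $\Z_2^k$, define
\[u=u(\lambda):=\sum_{i=0}^dw_i\lambda(y_i).\]
There are pairwise disjoint subsets of $\Z_2^k\setminus0$ of size $q-1$, called pieces, with $w_i$ pieces of type $i$ for each $i$, such that the following hold for every $\lambda$.
\begin{enumerate}[(a)]
\item If $T$ is a piece of type $i$, then $\lambda(T)\equiv-\lambda(y_i)\pmod q$.
\item The union $C$ of the pieces satisfies
\[\lambda(C)\in\{-u,\ -u+q,\ -u-q,\ (q-1)u\},\]
and $\lambda(C)=(q-1)u$ if $\lambda$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Let $2^\ell$ be the least power of two exceeding $d$, so that $2^\ell\leq2d$. Choose a linear map $\Z_2^k\to\Z_2^\ell$ under which $y_0,\dots,y_d$ have distinct images. Its kernel contains a subgroup $P$ of order $q^2$, which we identify with $\F_q^2$.

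Assign $w_i$ of the $q+1$ lines through the origin of $P$ to each index $i$, using no line twice. A line $L$ assigned to $i$ gives the piece $T=y_i+(L\setminus0)$ of type $i$. The $y_i$ lie in distinct cosets of $P$, so the pieces are disjoint and avoid $0$. We have $\lambda(T)=(q-1)\lambda(y_i)$ if $\lambda$ is trivial on $L$, and $\lambda(T)=-\lambda(y_i)$ otherwise. This proves (a). A character that is trivial on two of the lines is trivial on all of them, which proves (b).
\end{proof}

We call $w_0=2^{d+1}$ and $w_i=2^{i-1}$, for $1\leq i\leq d$, the \textsl{binary weights}. Their sum is less than $3\cdot2^d$. For these weights,
\begin{equation}\label{eq:binary}
2^d<u(\lambda)<3\cdot2^d,
\end{equation}
and $u(\lambda)$ determines the restriction of $\lambda$ to $\langle y_1,\dots,y_d\rangle$.

\section{Sets containing half of the vertices}

The proof of Theorem \ref{thm:halfbound} suggests looking for graphs whose eigenvalues are distinct quadratic irrationals. Ours will be the eigenvalues of symmetric $2\times2$ matrices indexed by characters. Each diagonal entry records just under half of the character, and a very small off-diagonal entry records the rest. To reach orders other than powers of two, we use rank-one matrices formed from the columns of a Hadamard matrix, a device of Kharaghani \cite{Kharaghani}.

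\begin{thm}\label{thm:two}
Let $m\geq4$ be the order of a Hadamard matrix. For every sufficiently large $k$, there is a connected graph on $2^{k+1}m$ vertices whose vertex set is the union of two strongly cospectral sets of size $2^km$.
\end{thm}
\begin{proof}
Implied constants in this proof may depend on $m$. Let $d$ be the largest integer with $2d\cdot4^{d+3}\leq2^k$, and put $q:=2^{d+3}$ and $d':=k-2d$. Then $128d\leq2^{d'}<512(d+1)$, so $2^{d'}=O(k)$ and $q$ grows exponentially with $k$. Write
\[\Z_2^k=Y_1\oplus Y_2\oplus Y_3,\]
where the summands have dimensions $d$, $d$ and $d'$. Fix a basis of each $Y_i$, and let $u_i=u_i(\lambda)$ be the corresponding sum with binary weights.

Apply Lemma \ref{lem:spread} with this $q$ and the binary weights to $Y_1$ and to $Y_2$, obtaining sets $C_1$ and $C_2'$. Let $C_2$ be the complement of $C_2'$ in $\Z_2^k\setminus0$. For a character $\lambda$, put $a:=\lambda(C_1)$ and $b:=\lambda(C_2)$. Since $q$ divides $\lambda(\Z_2^k)$, we have
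\[a\equiv-u_1,\qquad b\equiv u_2-1\pmod q.\]
By \eqref{eq:binary}, the residue of $a$ lies in $(5q/8,7q/8)$ and that of $b$ lies in $[q/8,3q/8)$. Consequently $|a-b|\geq q/4$, and the unordered pair $\{a,b\}$ determines $\lambda$ on $Y_1\oplus Y_2$.

Next, let $\sigma_1,\dots,\sigma_m$ be the columns of a Hadamard matrix, where $\sigma_1$ is the all-ones vector. For $2\leq j\leq m$, the matrix
\[K_j:=\tfrac12\left(\sigma_1\sigma_1^T+\sigma_j\sigma_j^T\right)\]
is a symmetric $01$-matrix. It multiplies $\sigma_1$ and $\sigma_j$ by the integer $m/2$ and annihilates the other columns. Let $\kappa_j$ be the eigenvalue of $2K_2+3K_3+\dots+mK_m$ on $\sigma_j$. Then $\kappa_j=jm/2$ for $j\geq2$ and $\kappa_1=\kappa_2+\dots+\kappa_m$. These are distinct positive integers less than $m^3$.

Put $R:=2^{d'+2}$, and let $q'$ be the least power of two with $q'\geq2Rm^3$, so that $q'=O(k)$. For large $k$ we may apply Lemma \ref{lem:spread} to $Y_3$ and $q'$, using the binary weights with $w_0$ increased by $R(2+\dots+m)$. We attach a matrix $M_T$ to each piece $T$. For $2\leq j\leq m$, exactly $jR$ of the additional pieces of type $0$ receive $K_j$, and all remaining pieces receive $I_m$. The pieces are disjoint, so
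\[B:=\sum_TA(T)\otimes M_T\]
is a symmetric $01$-matrix. The vector $\lambda\otimes\sigma_j$ is an eigenvector of $B$, and by Lemma \ref{lem:spread}(a) its eigenvalue $e$ satisfies
\[e\equiv-(u_3+R\kappa_j)\pmod{q'}.\]
Here $0<u_3<R$, and hence $0<u_3+R\kappa_j<q'/2$. So $u_3+R\kappa_j$ is the distance from $|e|$ to the nearest multiple of $q'$. It follows that $e\neq0$, and that $|e|$ determines both $j$ and the restriction of $\lambda$ to $Y_3$. The row sums of $B$ show that $|e|\leq m(q')^2=O(k^2)$.

Let $X$ be the graph with adjacency matrix
\[\begin{pmatrix}A(C_1)\otimes I_m&B\\B&A(C_2)\otimes I_m\end{pmatrix}.\]
For $x=\lambda\otimes\sigma_j$, this matrix acts on the span of $(x,0)$ and $(0,x)$ as $\left(\begin{smallmatrix}a&e\\e&b\end{smallmatrix}\right)$. The eigenvalues of $X$ are therefore the numbers
\[\tfrac12\left(a+b\pm\sqrt\Delta\right),\qquad\Delta:=(a-b)^2+4e^2,\]
two for each pair $(\lambda,j)$. When $k$ is large we have $0<4e^2\leq q/2\leq2|a-b|$, and so
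\[|a-b|<\sqrt\Delta<|a-b|+1.\]
Thus each eigenvalue is irrational, and it determines $a+b$ and $\Delta$. From $\Delta$ we recover $|a-b|=\lfloor\sqrt\Delta\rfloor$ and then $|e|$. The eigenvalue therefore determines $\{a,b\}$ and $|e|$, and with them $(\lambda,j)$.

We conclude that every eigenvalue $\theta$ is simple. Its unit eigenvector has the form $z=(\alpha x,\beta x)$, where $x$ has entries $\pm1$. Since $E_\theta e_v=z_vz$, each half of the vertex set is a strongly cospectral set. Each half lies in one component and $B\neq0$, so $X$ is connected.
\end{proof}

\begin{cor}\label{cor:half}
The maximum size of a strongly cospectral set in a graph on at most $n$ vertices is $(1/2+o(1))n$. The same holds for connected graphs.
\end{cor}
\begin{proof}
The upper bound is Theorem \ref{thm:halfbound}. Kronecker powers give Hadamard matrices of all orders $12^a$, and $\log12$ is irrational. Given $\eps>0$, we can therefore choose finitely many Hadamard orders $m$ whose logarithms meet every interval of length $\eps$ modulo $1$. For large $n$, one of the numbers $2^{k+1}m$ then lies in $[2^{-\eps}n,n]$, and $k$ is large enough for Theorem \ref{thm:two}.
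\end{proof}

\section{Extending homomorphisms}

This section contains the group theory needed for vertex-transitive graphs. We write $\Hom(L)$ for the $\F_2$-vector space of homomorphisms from a group $L$ to $\F_2$. The following observation will be used repeatedly: the homomorphisms that vanish on a subgroup of index $j$ form a space of dimension at most $\log j$. To \textsl{impose $r$ conditions} is to pass to a subspace of codimension at most $r$.

Let $L\leq G$ and $g\in G$, and put $L^g:=g^{-1}Lg$. For $\psi\in\Hom(L)$, define $\partial_g\psi\in\Hom(L\cap L^g)$ by
\[\partial_g\psi(x):=\psi(gxg^{-1})-\psi(x).\]
We call $\psi$ \textsl{$g$-stable} if $\partial_g\psi=0$. This is necessary for $\psi$ to extend to $G$. We will prove that it is close to sufficient when $L$ and $g$ generate $G$, with a loss that depends only on the index of $L$.

The first step is to reduce the number of generators. For this we use the random doubling argument that goes back to Erd\H os and R\'enyi \cite{ER}.

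\begin{lem}\label{lem:generators}
Let $G=\langle L,g\rangle$ and $m:=|G:L|\geq2$. There is a set $S\subseteq L$ with $|S|\leq2\log m$ such that $G_0:=\langle S,g\rangle$ and $L_0:=L\cap G_0$ have the following properties.
\begin{enumerate}[(a)]
\item $|G_0:L_0|=m$.
\item A $g$-stable $\psi\in\Hom(L)$ extends to $G$ whenever its restriction to $L_0$ extends to $G_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $L_1:=L\cap L^g$, and let $L$ act on the right cosets of $L_1$ in $L$. There are at most $m$ of them. Suppose that an orbit $\Omega$ of $\langle S\rangle$ misses a proportion $p$ of the cosets. For a uniformly random $x\in L$, the set $\Omega\cup\Omega^x$ misses an expected proportion $p^2$, and it lies in one orbit of $\langle S,x\rangle$. Start with $S=\emptyset$ and $p\leq1-1/m$. After adding $\lfloor2\log m\rfloor$ suitable elements, we have $p\leq e^{-m/2}<1/m$, and so $p=0$. Thus $L=L_1\langle S\rangle$.

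Since $gL_1\subseteq Lg$, the set $LG_0=L_1G_0$ is closed under left multiplication by $g$ as well as by $L$. Hence it is $G$, which proves (a).

Let $\psi$ be $g$-stable, and let $\psi_0\in\Hom(G_0)$ agree with $\psi$ on $L_0$. Then $f(lx):=\psi(l)+\psi_0(x)$, for $l\in L$ and $x\in G_0$, is a well-defined function on $G$ that extends $\psi$. The identity $f(ay)=f(a)+f(y)$ holds for all $y\in G$ when $a\in L$. It also holds when $a=g$, because we can write $y=lx$ with $l\in L_1$ and $x\in G_0$, and then
\[f(gy)=\psi(glg^{-1})+\psi_0(gx)=f(g)+f(y).\]
As $L$ and $g$ generate $G$, the function $f$ is a homomorphism.
\end{proof}

We need three published facts. The first two depend on the classification of finite simple groups.
\begin{enumerate}[(F1)]
\item The Schur multiplier of a non-abelian simple group $T$ is generated by at most two elements \cite{Atlas}. Hence $\dim H^2(T,\F_2)\leq2$.
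\item If a non-abelian simple group $T$ is not alternating and has a proper subgroup of index $j$, then $\log|T|=O(\log^2j)$. This is the bound on the orders of primitive groups \cite{Cameron,Maroti}, applied to the action on the cosets of a maximal subgroup.
\item Let $a\geq10$ and $1\leq r\leq a/2$. A subgroup of the alternating group $A_a$ with index less than $\binom ar$ either has index $\frac12\binom a{a/2}$, or lies between the pointwise and setwise stabilizers of a set of fewer than $r$ points \cite[Theorem 5.2A]{DM}.
\end{enumerate}

\begin{lem}\label{lem:simple}
If $M$ has index $j$ in a direct product of non-abelian simple groups, then $\dim\Hom(M)=O(\log^2j)$, with an absolute implied constant.
\end{lem}
\begin{proof}
Suppose first that there is one factor $T$. If $M=T$ then $\Hom(M)=0$. By (F2), we may therefore assume that $j\geq2$ and that $T=A_a$ with $a$ large. Since $2^a$ does not divide $a!$, we have $\dim\Hom(M)<a$, which suffices if $j\geq2^{\sqrt a}$. Otherwise (F3), with $r=\lceil\sqrt a\rceil$, places $M$ between the two stabilizers of a set $D$ with $|D|<r$. The pointwise stabilizer is perfect, and the quotient of $M$ by it acts faithfully on $D$. Therefore
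\[\dim\Hom(M)\leq|D|\leq\log\binom a{|D|}\leq\log j.\]

For $M\leq T_1\times\dots\times T_k$, let $M_i$ be the projection of $M\cap(T_1\times\dots\times T_i)$ to $T_i$. The $M_i$ are the factors of a normal series of $M$. Hence $\dim\Hom(M)\leq\sum_i\dim\Hom(M_i)$ and $\sum_i\log|T_i:M_i|=\log j$, and the result follows.
\end{proof}

\begin{thm}\label{thm:extend}
There is an absolute constant $c_1$ with the following property. Let $G=\langle L,g\rangle$ and $m:=|G:L|$. In the space of $g$-stable elements of $\Hom(L)$, those that extend to $G$ form a subspace of codimension at most $c_1\log^2m$.
\end{thm}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $\ell:=\log m$. By Lemma \ref{lem:generators}, we may replace $(G,L)$ by $(G_0,L_0)$. So we assume that $G=\langle S,g\rangle$, where $S\subseteq L$ and $|S|\leq2\ell$.

Let $\Psi$ be the space of $g$-stable elements of $\Hom(L)$, and let $K$ be the largest normal subgroup of $G$ contained in $L$. For $\psi\in\Psi$, the restriction $\psi|_K$ is invariant under conjugation by $L$ and by $g$, and so it is $G$-invariant. Let $N/K$ be a minimal normal subgroup of $G/K$, and put
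\[M:=N\cap L,\qquad b:=\log|N:M|.\]
Then $1\leq b\leq\ell$. We claim that, for an absolute constant $c_0$, we can impose $c_0b\ell$ conditions on $\psi\in\Psi$ so that $\psi|_M$ extends to a $G$-invariant $\nu\in\Hom(N)$.

Suppose first that $N/K$ is not a $2$-group. Then it has odd order, or it is a power $T^k$ of a non-abelian simple group whose factors are permuted transitively by $G$. By the inflation-restriction sequence, the obstruction to extending $\psi|_K$ to $N$ is a class in $H^2(N/K,\F_2)$. This class is $G$-invariant and depends linearly on $\psi$. In the odd case the cohomology group is zero. In the other case it is the direct sum of the $k$ copies of $H^2(T,\F_2)$, because $T$ is perfect, and an invariant class is determined by its first component. By (F1), two conditions ensure that $\psi|_K$ extends to some $\nu\in\Hom(N)$.

Since $\Hom(N/K)=0$, this extension is unique. It is therefore $G$-invariant and depends linearly on $\psi$. The difference $\psi|_M-\nu|_M$ lies in $\Hom(M/K)$. That space is zero in the odd case, and has dimension $O(b^2)$ otherwise, by Lemma \ref{lem:simple}. So $O(b^2)$ further conditions give $\nu|_M=\psi|_M$, as claimed.

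Now suppose that $N/K$ is a $2$-group. Then it is an irreducible $\F_2G$-module, of dimension $e$ say. Because $\psi|_K$ is $G$-invariant,
\[\omega(xK):=\psi(x^2)\]
is a well-defined $G$-invariant quadratic form on $N/K$, with polar form $\psi([x,y])$. It depends linearly on $\psi$, and it vanishes on the subspace $M/K$ of codimension $b$. If $e\leq2b$, the space of all quadratic forms has dimension at most $3b^2$, so $3b^2$ conditions give $\omega=0$. If $e>2b$, then $\omega=0$ already. Indeed, $M/K$ is then totally isotropic of dimension greater than $e/2$, so the polar form has a non-zero radical. By irreducibility the polar form is zero. Thus $\omega$ is linear, and its kernel is a non-zero submodule, hence all of $N/K$.

Once $\omega=0$, the group $N/(K\cap\ker\psi)$ is elementary abelian, so $\psi|_M$ extends to some $\nu\in\Hom(N)$. We choose $\nu$ to depend linearly on $\psi$. For $x\in S$, the homomorphism $\partial_x\nu\in\Hom(N)$ vanishes on $M$, which has index $2^b$ in $N$. As $\psi$ is $g$-stable, $\partial_g\nu$ vanishes on $M\cap M^g$, which has index at most $2^{2b}$. Hence $b|S|+2b\leq4b\ell$ further conditions make $\nu$ invariant under $\langle S,g\rangle=G$. This proves the claim.

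Put $L':=LN$, a subgroup of index $2^{\ell-b}$ in $G$. Let $\Psi'$ be the space of those $\psi'\in\Hom(L')$ whose restriction to $L$ lies in $\Psi$. If $\psi$ and $\nu$ are as in the claim, then $lx\mapsto\psi(l)+\nu(x)$, for $l\in L$ and $x\in N$, is a homomorphism on $L'$. So the image of the restriction map $\Psi'\to\Psi$ has codimension at most $c_0b\ell$.

For $\psi'\in\Psi'$, the homomorphism $\partial_g\psi'$ vanishes on $L\cap L^g$, which has index at most $2^{2b}$ in $L'\cap(L')^g$. Thus $2b$ conditions make $\psi'$ $g$-stable. By induction, $c_1(\ell-b)^2$ more conditions make it extend to $G$. With $c_1:=c_0+2$, the extendable elements of $\Psi$ have codimension at most
\[c_0b\ell+2b+c_1(\ell-b)^2\leq c_1\left(b\ell+(\ell-b)^2\right)\leq c_1\ell^2.\qedhere\]
\end{proof}

\section{A bound in vertex-transitive graphs}

We begin by describing the classes. The next lemma uses the orthogonal symmetries of Godsil and Smith \cite{GS}. For normal Cayley graphs, its last assertion is \cite[Theorem 6.1]{AG}.

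\begin{lem}\label{lem:central}
Let $X$ be a vertex-transitive graph with $m$ strong cospectrality classes. The classes are the orbits of a semiregular elementary abelian $2$-group $H$ in the centre of $\Aut(X)$. Every eigenvalue of $X$ has multiplicity at most $m$.
\end{lem}
\begin{proof}
Let $H$ be the group of permutation matrices of the form $\sum_\theta\pm E_\theta$. Its elements square to $I$ and are polynomials in $A$, so they are central automorphisms. A central subgroup of a transitive group is semiregular.

Vertices in one orbit of $H$ are strongly cospectral. Conversely, suppose that $Qe_u=e_v$, where $Q=\sum_\theta\pm E_\theta$. Then $Qe_{u^g}=e_{v^g}$ for every $g\in\Aut(X)$. By transitivity $Q$ is a permutation matrix, so $Q\in H$.

Finally, $H$ acts on each eigenspace by a single character. Each character occurs exactly $m$ times in $\Cx^{V(X)}$, because $H$ has $m$ regular orbits.
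\end{proof}

We now show that a vertex-transitive graph with few classes has many integer eigenvalues.

\begin{lem}\label{lem:many}
There is an absolute constant $c_2$ such that a vertex-transitive graph with $m$ strong cospectrality classes, each of size $s$, has at least $s\,2^{-c_2\log^2m-1}$ integer eigenvalues, counted with multiplicity.
\end{lem}
\begin{proof}
Put $c_2:=c_1+3$ and $\ell:=\log m$. Let $\Gamma$ be the automorphism group, let $H$ be as in Lemma \ref{lem:central}, and fix a vertex $v$. The subgroup $H\Gamma_v=H\times\Gamma_v$ has index $m$ in $\Gamma$. For $H\Gamma_v\leq L\leq\Gamma$, let $\Psi(L)$ be the space of elements of $\Hom(L)$ that vanish on $\Gamma_v$. Choose $L$ to maximize
\[\dim\Psi(L)+c_2\ell\log|L:H\Gamma_v|.\]
Since $|\Psi(H\Gamma_v)|=s$, we have $|\Psi(L)|\geq s\,2^{-c_2\ell^2}$.

Let $w=v^g$ be a vertex outside the orbit $v^L$. Let $\Psi_w$ consist of the elements of $\Psi(L)$ that vanish on the stabilizer $L_w$. We claim that $\Psi_w$ has codimension at least $\ell+1$ in $\Psi(L)$.

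Suppose not. Put $L':=\langle L,g\rangle$ and $b:=\log|L':L|$, so that $1\leq b\leq\ell$. The subgroup $HL_w=L\cap H\Gamma_w$ lies in $L\cap L^g$, where it has index at most $m$. For $\psi\in\Psi_w$, the homomorphism $\partial_g\psi$ vanishes on $H$, because $H$ is central. It also vanishes on $L_w$, because $gL_wg^{-1}\leq\Gamma_v$. Hence $\ell$ conditions on $\psi\in\Psi_w$ make it $g$-stable. By Theorem \ref{thm:extend}, another $c_1b^2$ conditions make it extend to $L'$, and the extension lies in $\Psi(L')$. Therefore
\[\dim\Psi(L')>\dim\Psi(L)-(\ell+1)-\ell-c_1b^2\geq\dim\Psi(L)-c_2\ell b.\]
This contradicts the choice of $L$, and the claim follows.

The group $L_w$ depends only on the $H$-orbit of $w$. So there are fewer than $m$ subspaces $\Psi_w$, and each contains at most a proportion $1/(2m)$ of $\Psi(L)$. At least half of the elements $\psi$ of $\Psi(L)$ lie in none of them.

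For such a $\psi$, consider the space of functions $f$ on the vertices satisfying
\[f(w^x)=(-1)^{\psi(x)}f(w)\]
for all vertices $w$ and all $x\in L$. This space is $A$-invariant. Its elements vanish outside $v^L$, since $\psi$ is non-zero on the stabilizer in $L$ of each vertex there. As $\psi$ vanishes on $\Gamma_v$, the space is spanned by one function $f$, which takes the values $\pm1$ on $v^L$. Thus $f$ is an eigenvector, and its eigenvalue $(Af)(v)/f(v)$ is an integer. Distinct homomorphisms $\psi$ give orthogonal eigenvectors.
\end{proof}

\begin{thm}\label{thm:vtbound}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$, a strongly cospectral set in a vertex-transitive graph on $n$ vertices has size at most $n\,2^{-c\sqrt{\log n}}$.
\end{thm}
\begin{proof}
Let there be $m$ classes, each of size $n/m$. Lemmas \ref{lem:integers}, \ref{lem:central} and \ref{lem:many} give
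\[\frac nm\,2^{-c_2\log^2m-1}\leq6(mn)^{2/3}.\]
Hence $\log n\leq3c_2\log^2m+5\log m+11$, and so $\log m\geq c\sqrt{\log n}$ for large $n$.
\end{proof}

\section{Square-free parts}

Distinct eigenvalues are not enough for pretty good state transfer. We also need to control the rational relations among them, and so we will record characters in the square-free parts of discriminants. We start with a classical estimate for Pell equations.

\begin{lem}\label{lem:pell}
Let $D\geq1$ be square-free, and let $c$ be an integer with $1\leq|c|\leq N$. The number of integers $b$ with $|b|\leq N$ for which $b^2+c^2$ has square-free part $D$ is at most $N^{o(1)}$, uniformly in $c$ and $D$.
\end{lem}
\begin{proof}
Write $b^2+c^2=Dy^2$ with $y>0$. Let $\delta$ be the number of positive divisors of $c^2$, so that $\delta\leq N^{o(1)}$. If $D=1$, then $b$ is determined by the divisor $y+b$ of $c^2$.

If $D>1$, then $\xi:=|b|+y\sqrt D$ lies in $[1,3N]$ and generates an ideal of norm $c^2$ in the ring of integers of $\Q(\sqrt D)$. There are at most $\delta$ such ideals. Every unit greater than $1$ in a real quadratic field is at least $(1+\sqrt5)/2$, so each ideal has $O(\log3N)$ generators in $[1,3N]$.
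\end{proof}

For $C\subseteq\Z_2^k$ and a character $\lambda$ of $\Z_2^k$, put $\eta:=\lambda(\Z_2^k)/2$ and define
\[\Delta(C,\lambda):=(\lambda(C)-\eta)^2+(1-\eta)^2,\qquad\Delta'(C,\lambda):=4\lambda(C)^2+1.\]
For $k\geq2$, the number $\eta\in\{0,2^{k-1}\}$ is even, so neither of these integers is divisible by $4$.

\begin{lem}\label{lem:classes}
There is an integer $k_0\geq3$ for which we can choose, for every $k\geq k_0$, a decomposition $\Z_2^k=Y_{k,1}\oplus\dots\oplus Y_{k,5}$ and subsets $C_{k,1},\dots,C_{k,5}$ of $\Z_2^k$ with the following property. None of the integers $\Delta(C_{k,i},\lambda)$ and $\Delta'(C_{k,i},\lambda)$ is a square, and the square-free part of any one of them determines $k$, $i$ and the restriction of $\lambda$ to $Y_{k,i}$.
\end{lem}
\begin{proof}
We treat the values of $k$ in increasing order. Choose summands $Y_{k,i}$ of dimension $\lfloor k/5\rfloor$ or $\lceil k/5\rceil$, with a basis for each, and put
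\[W:=2^{\lceil0.42k\rceil},\qquad q:=2^{\lceil0.45k\rceil}.\]
For each summand, choose the weights of Lemma \ref{lem:spread} uniformly from $\{1,\dots,W\}$, all choices being independent. For large $k$ we have $kW\leq q$ and $2kq^2\leq2^k$, so that lemma provides sets $C_{k,i}$.

A \textsl{label} is a pair $(i,\mu)$, where $\mu$ is a character of $Y_{k,i}$. There are $O(2^{k/5})$ labels. Each has an associated random integer $u$, the weighted sum in Lemma \ref{lem:spread}, and $|u|\leq kW$. If $\lambda$ restricts to $\mu$, then by Lemma \ref{lem:spread}(b) both $\Delta(C_{k,i},\lambda)$ and $\Delta'(C_{k,i},\lambda)$ have the form
\begin{equation}\label{eq:candidate}
(\alpha u+\beta)^2+c^2,
\end{equation}
where $(\alpha,\beta,c)$ is one of the nine triples
\begin{gather*}
(-1,0,1),\quad(-1,\pm q,1),\quad(q-1,0,1),\quad(q-1,-2^{k-1},1-2^{k-1}),\\
(-2,0,1),\quad(-2,\pm2q,1),\quad(2q-2,0,1).
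\end{gather*}
We say that a label \textsl{uses} the square-free parts of its nine numbers \eqref{eq:candidate}. In every triple, $\alpha$ and $c$ are non-zero. So by Lemma \ref{lem:pell}, with $N=2^{2k}$, at most $2^{o(k)}$ values of $u$ cause a label to use a given integer.

It suffices to arrange that no label uses $1$ or an integer used for a smaller $k$, and that no two labels use the same integer. There are $O(2^{k/5})$ forbidden integers, with an implied constant independent of $k_0$. The sum $u$ takes any given value with probability at most $1/W$. Hence the first requirement fails with probability at most $2^{2k/5+o(k)}/W$.

The sums $u$ and $u'$ of two distinct labels take any given pair of values with probability at most $1/W^2$. For different summands, this follows from independence. For the same summand, the two characters differ on some basis element $y_j$, and once the other weights are fixed, $(u,u')$ determines $(w_0,w_j)$. There are at most $2kW+1$ possible values of $u$. For each of them, at most $2^{o(k)}$ values of $u'$ make the two labels use a common integer. Summing over pairs of labels, we see that the second requirement also fails with probability at most $2^{2k/5+o(k)}/W$.

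Both probabilities tend to zero, so suitable weights exist at every step if $k_0$ is large enough.
\end{proof}

Kronecker's approximation theorem was brought into the study of state transfer in \cite{GKSS,VZ}. We use it in the following form.

\begin{lem}\label{lem:kronecker}
Let $\Delta_1,\dots,\Delta_N$ be positive integers, none of which is a square or a multiple of $4$. To each $\Delta_j$ attach a positive rational $\gamma_j$ and a sign $\eps_j$, both depending only on the square-free part of $\Delta_j$. Then there is a sequence of times $t\in4\pi\Z$ along which $\exp(\ii t\gamma_j\sqrt{\Delta_j})\to\eps_j$ for every $j$.
\end{lem}
\begin{proof}
Write $\Delta_j=D_jy_j^2$ with $D_j$ square-free. Then $D_j>1$ and $y_j$ is odd. The square roots of distinct square-free positive integers, including $1$, are linearly independent over $\Q$. By Kronecker's theorem, there is a sequence in $4\pi\Z$ along which $\exp(\ii t\gamma_j\sqrt{D_j})\to\eps_j$ for every $j$. Now raise each of these limits to the odd power $y_j$.
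\end{proof}

\section{Large transfer sets}

We keep the integer $k_0$, the subgroups $Y_{k,i}$ and the sets $C_{k,i}$ of Lemma \ref{lem:classes}. Our first construction shows that Theorem \ref{thm:halfbound} has the right order of magnitude even for transfer sets.

\begin{thm}\label{thm:pgst}
For every $k\geq k_0$, there is a graph on $2^{k+5}$ vertices whose vertex set is the union of $32$ transfer sets of size $2^k$.
\end{thm}
\begin{proof}
Choose distinct non-zero elements $z_1,\dots,z_5$ of $\Z_2^k$. The vertex set is $\Z_2^k\times\{0,1\}^5$. Join $(x,a)$ to $(x+z_i,a)$ whenever $a_i=0$. Also join $(x,a)$ to $(x+c,a')$ whenever $c\in C_{k,i}$ and $a'$ differs from $a$ exactly in position $i$.

For each character $\lambda$ of $\Z_2^k$, the space $\lambda\otimes(\Cx^2)^{\otimes5}$ is $A$-invariant. On this space, $A$ is a sum of commuting operators $B_1,\dots,B_5$, where $B_i$ acts on the $i$-th factor $\Cx^2$ as
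\[\begin{pmatrix}\lambda(z_i)&\lambda(C_{k,i})\\\lambda(C_{k,i})&0\end{pmatrix}.\]
The eigenvalues of $B_i$ are $\frac12\bigl(\lambda(z_i)\pm\sqrt{\Delta'(C_{k,i},\lambda)}\bigr)$.

Let $h=p_1+\dots+p_5$ with $p_i\in Y_{k,i}$. Attach the rational $1/2$ and the sign $\lambda(p_i)$ to $\Delta'(C_{k,i},\lambda)$. By Lemma \ref{lem:classes}, this sign depends only on the square-free part. Along the sequence given by Lemma \ref{lem:kronecker}, we have $e^{\ii tB_i}\to\lambda(p_i)I$ for all $i$ and $\lambda$. So $U(t)$ tends to $\lambda(h)I$ on the space belonging to $\lambda$. This means that $U(t)$ tends to the permutation matrix of $(x,a)\mapsto(x+h,a)$. Since $h$ was arbitrary, each set $\Z_2^k\times\{a\}$ is a transfer set.
\end{proof}

For Cayley graphs, we replace the $2\times2$ blocks by anticommuting involutions. A group of nilpotency class two can have $r^2$ independent commutators while its centre has index only $2^{O(r)}$. A character of the centre that is non-trivial on the commutator subgroup makes some pairs of generators anticommute. We choose the connection set so that the character sees just five of these pairs.

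\begin{thm}\label{thm:cayley}
For every $r\geq1$, there is a Cayley graph of a group of order $2^{r^2+12r+k_0}$ with a transfer set of size $2^{r^2}$.
\end{thm}
\begin{proof}
Let $P$ be the group of triples $(a,b,c)$ of matrices over $\F_2$, of sizes $r\times5$, $5\times r$ and $r\times r$, with product
\[(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+ab').\]
Put $G:=P\times\Z_2^{k_0}\times\Z_2^{2r}$, written multiplicatively. The elements $(0,0,c)$ of $P$ form a central subgroup $S$ of order $2^{r^2}$, and $G/S$ is an elementary abelian $2$-group. We will make $S$ a transfer set.

Write $e_{\alpha\beta}$ for a matrix unit, and list the elements $(0,0,e_{\alpha\beta})$ as $h_1,\dots,h_{r^2}$. For $h_j=(0,0,e_{\alpha\beta})$ and $1\leq i\leq5$, define the involutions
\[x_{j,i}:=(e_{\alpha i},0,0),\qquad y_{j,i}:=(0,e_{i\beta},0).\]
Then $x_{j,i}y_{j,i}=h_jy_{j,i}x_{j,i}$. If $i\neq i'$, then $x_{j,i}$ and $y_{j,i}$ both commute with $x_{j,i'}$ and $y_{j,i'}$. Choose distinct elements $z_1,\dots,z_{r^2}$ of the factor $\Z_2^{2r}$. Put $k:=r^2+k_0$, let $h_{r^2+1},\dots,h_k$ be a basis of the factor $\Z_2^{k_0}$, and let $H$ be the central subgroup $\langle h_1,\dots,h_k\rangle$.

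The \textsl{level} of a non-trivial character $\lambda$ of $H$ is the least $j$ with $\lambda(h_j)=-1$. For $j\leq r^2$, identify $H_j:=\langle h_{j+1},\dots,h_k\rangle$ with $\Z_2^{k-j}$. For $C\subseteq H_j$, define the subset
\[F_j(C):=\langle h_1,\dots,h_{j-1}\rangle\cdot\bigl(C\cup h_j(H_j\setminus C)\bigr)\]
of $H$. Then
\[\lambda(F_j(C))=\lambda(\langle h_1,\dots,h_{j-1}\rangle)\Bigl(\lambda(C)+\lambda(h_j)\bigl(\lambda(H_j)-\lambda(C)\bigr)\Bigr).\]
If the level of $\lambda$ is less than $j$, the first factor is zero. If it is greater than $j$, the second factor is $\lambda(H_j)=0$. So for non-trivial $\lambda$,
\begin{equation}\label{eq:level}
\lambda(F_j(C))=
\begin{cases}
2^j\bigl(\lambda(C)-\tfrac12\lambda(H_j)\bigr)&\text{if $\lambda$ has level $j$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Our connection set is
\[\C:=\bigcup_{j=1}^{r^2}\bigcup_{i=1}^5\Bigl(z_jx_{j,i}F_j(C_{k-j,i})\ \cup\ z_jy_{j,i}F_j(\{1\})\Bigr).\]
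The $10r^2$ sets in this union lie in distinct non-trivial cosets of $H$ and consist of involutions. Let $A$ be the adjacency matrix of $X(G,\C)$. The group algebra is the direct sum of the $G$-invariant spaces $V_\lambda$ on which $H$ acts by the character $\lambda$.

If $\lambda$ is trivial on $S$, then $G$ acts on $V_\lambda$ through $G/S$. The eigenvalues of $A$ on $V_\lambda$ are then integers, and $U(t)$ is the identity on $V_\lambda$ for $t\in4\pi\Z$.

Otherwise $\lambda$ has some level $j\leq r^2$. Put $\eta:=\lambda(H_j)/2$. By \eqref{eq:level}, $A$ acts on $V_\lambda$ as $B_1+\dots+B_5$, where
\[B_i:=2^jz_j\Bigl(\bigl(\lambda(C_{k-j,i})-\eta\bigr)x_{j,i}+(1-\eta)y_{j,i}\Bigr).\]
These five self-adjoint operators commute. As $\lambda(h_j)=-1$, the involutions $x_{j,i}$ and $y_{j,i}$ anticommute on $V_\lambda$, and therefore
\[B_i^2=4^j\,\Delta(C_{k-j,i},\lambda|_{H_j})\,I.\]

Fix $h\in S$. For each $j\leq r^2$, write
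\[h=h'_j\,h_j^{a_j}\,p_{j,1}\cdots p_{j,5},\]
where $h'_j\in\langle h_1,\dots,h_{j-1}\rangle$, $a_j\in\{0,1\}$ and $p_{j,i}\in Y_{k-j,i}\leq H_j$. For $\lambda$ of level $j$, attach to $\Delta(C_{k-j,i},\lambda|_{H_j})$ the rational $2^j$ and the sign $\eps_i$, where
\[\eps_1:=(-1)^{a_j}\lambda(p_{j,1}),\qquad\eps_i:=\lambda(p_{j,i})\quad(2\leq i\leq5).\]
By Lemma \ref{lem:classes}, the square-free part determines $j$, $i$ and $\lambda(p_{j,i})$, so Lemma \ref{lem:kronecker} applies. It gives one sequence of times along which, for every such $\lambda$, we have $e^{\ii tB_i}\to\eps_iI$ on $V_\lambda$. The product of the five signs is $\lambda(h)$.

Thus $U(t)\to\lambda(h)I$ on $V_\lambda$ for every character $\lambda$ of $H$. In other words, $U(t)$ tends to multiplication by $h$. So there is pretty good state transfer between $g$ and $hg$, for all $g\in G$ and $h\in S$.
\end{proof}

\begin{cor}\label{cor:vt}
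Let $c$ be as in Theorem \ref{thm:vtbound}. For all sufficiently large $n$, the maximum size of a strongly cospectral set in a vertex-transitive graph on at most $n$ vertices lies between
\[n\,2^{-15\sqrt{\log n}}\qquad\text{and}\qquad n\,2^{-c\sqrt{\log n}}.\]
The same holds if we allow only connected Cayley graphs, or only transfer sets, or both.
\end{cor}
\begin{proof}
The upper bound follows from Theorem \ref{thm:vtbound}, since the function on the right is unbounded and eventually increasing. For the lower bound, let $r$ be the largest integer with $r^2+12r+k_0\leq\log n$. Then
\[r^2>\log n-14r-13-k_0\geq\log n-15\sqrt{\log n}\]
for large $n$. Take the component of the identity in the graph of Theorem \ref{thm:cayley}. It is a connected Cayley graph, and it contains the transfer set $S$.
\end{proof}

\section{Normal Cayley graphs of solvable groups}

When the connection set is closed under conjugation, character theory supplies many more integer eigenvalues than Lemma \ref{lem:many} does. We use the characters $B_2(G)$ that Isaacs \cite{Isaacs} associates with a solvable group $G$. This set of irreducible characters is closed under Galois conjugation, and its members take their values in $\Q(\zeta)$, for a root of unity $\zeta$ of $2$-power order. Their restrictions to the $2$-elements of $G$ form a basis for the class functions on those elements. If $G$ is a $2$-group, then $B_2(G)$ is simply the set of all irreducible characters.

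\begin{thm}\label{thm:solvable}
A strongly cospectral set in a normal Cayley graph of a solvable group of order $n$ has size at most $3n^{4/5}$.
\end{thm}
\begin{proof}
Let the graph be $X(G,\C)$, and let $s$ be the size of its strong cospectrality classes. We may assume that the order of $\zeta$ is at least $4$. The automorphism $\tau\colon\zeta\mapsto\zeta^5$ of $\Q(\zeta)$ has fixed field $\Q(\ii)$.

Consider the invertible matrix $(\chi(x))$, whose rows are indexed by $B_2(G)$ and whose columns are indexed by the conjugacy classes of $2$-elements. We have $\chi^\tau(x)=\chi(x^5)$. By Brauer's permutation lemma, the number of rows fixed by $\tau$ equals the number of these classes fixed by $x\mapsto x^5$. The $s$ vertices that are strongly cospectral to $1$ are central elements of order at most two \cite[Lemma 4.1]{AG}, so each of them forms a fixed class.

Hence at least $s$ irreducible characters $\chi$ take their values in $\Q(\ii)$. Each contributes the eigenvalue $\chi(\C)/\chi(1)$, which is a real algebraic integer in $\Q(\ii)$ and is therefore an integer. So the graph has at least $s$ integer eigenvalues, counted with multiplicity. By Lemma \ref{lem:central}, no multiplicity exceeds $n/s$. Lemma \ref{lem:integers} now gives $s\leq6(n^2/s)^{2/3}$, and so $s\leq6^{3/5}n^{4/5}<3n^{4/5}$.
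\end{proof}

\section{Further work}

The graph $P_2\square P_3$ has a strongly cospectral set containing more than half of its vertices. Are there infinitely many such graphs? More generally, what is the true order of the error term in Theorem \ref{thm:halfbound}?

For large $n$, the largest transfer set in a graph on at most $n$ vertices has size between $n/64$ and $(1/2+o(1))n$. We have not tried to optimize the lower constant. Can it be raised to $1/2$?

Corollary \ref{cor:vt} leaves the constant in the exponent undetermined. It would also be interesting to prove Theorem \ref{thm:vtbound} without the classification of finite simple groups.

Finally, we do not know the best exponent in Theorem \ref{thm:solvable}. Is there a bound $O(n^{1-\delta})$, with $\delta>0$, for normal Cayley graphs of all groups?

\end{document}
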